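\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proof}{\par\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill $\square$\par\smallskip}
\title{\bf\boldmath
Evaluation of the $BC_n$ elliptic Selberg integral\\
via Taylor expansion at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the evaluation of the $BC_n$ elliptic
Selberg integral. Treating the nome $p$ as a function of the six parameters
turns the integral into a power series, and this removes the need for
meromorphic continuation. An approximate identity on the unit circle replaces
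the usual residue calculus.
\end{abstract}

\section{Introduction}

The elliptic Selberg integral of type $BC_n$ was conjectured by van Diejen and
Spiridonov \cite{vDS1,vDS2} and first proved by Rains \cite{R}. It reads as
follows, where $\Gamma(u)=\Gamma(u;p,q)$ is the elliptic gamma function and
each double sign calls for the product over both choices.

\begin{thm}\label{thm:main}
Let $n\ge1$, and let $p,q,t,a_1,\ldots,a_6$ be nonzero complex numbers of
modulus less than $1$ with $a_1\cdots a_6t^{2n-2}=pq$. Then
\begin{equation}\label{eq:main}
\begin{split}
&\frac{1}{(2\pi\sqrt{-1})^n}\int_{\T^n}
\prod_{i=1}^{n}\frac{\prod_{m=1}^{6}\Gamma(a_mz_i^{\pm1})}{\Gamma(z_i^{\pm2})}
\prod_{1\le j<k\le n}
\frac{\Gamma(tz_j^{\pm1}z_k^{\pm1})}{\Gamma(z_j^{\pm1}z_k^{\pm1})}\,
\frac{dz_1\cdots dz_n}{z_1\cdots z_n}\\
&\qquad=\frac{2^nn!}{(p;p)_\infty^n(q;q)_\infty^n}
\prod_{i=1}^{n}\bigg(\frac{\Gamma(t^i)}{\Gamma(t)}
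\prod_{1\le j<k\le6}\Gamma(t^{i-1}a_ja_k)\bigg),
\end{split}
\end{equation}
where $\T$ is the unit circle and $\Gamma(t^i)/\Gamma(t)$ means $1$ for $i=1$.
\end{thm}
The case $n=1$ is Spiridonov's elliptic beta integral \cite{S1}, and the limit
$p\to0$ is an integral of Gustafson \cite{Gu}; see \cite{RW} for a survey.

Three routes to \eqref{eq:main} are known. The first \cite{vDS2} adapts
Anderson's double integral \cite{An}. It rests on the elliptic Dixon integral,
which needs a proof of its own \cite{R,S2,RS}. The second, due to Ito and Noumi
\cite{IN}, adapts Aomoto's method \cite{Ao}. It derives $q$-difference
equations from a family of interpolation functions, continues the integral
meromorphically, and finds the remaining constant from a pinched contour. The
third and most direct is the difference operator proof of Rains
\cite[Section 6]{R}. There the quotient of the two sides is continued to a
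meromorphic function on the whole balancing hypersurface. A theta function
identity shows that it is invariant under shifts of the parameters by
$p^{\pm1/2}$ and by $q^{\pm1/2}$, hence constant, and the constant is found by
residue calculus.

The present paper simplifies the third route. We keep the theta function
identity and the shift by $q^{1/2}$, and replace the rest by two elementary
arguments. Write $I_n(a)$ for the left-hand side of \eqref{eq:main}, and
$J_n(a)$ for the product of the factors $\Gamma(t^{i-1}a_ja_k)$ on the right.
The first observation is that the balancing condition should be solved for the
nome,
\begin{equation}\label{eq:p}
p=q^{-1}t^{2n-2}a_1\cdots a_6,
\end{equation}
rather than for $a_6$. The six parameters are then independent, and
$f_n=I_n/J_n$ is holomorphic at $a=0$. Rains's equation becomes
\begin{equation}\label{eq:shift}
f_n(a_1,a_2,a_3,sa_4,sa_5,sa_6)=f_n(sa_1,sa_2,sa_3,a_4,a_5,a_6),
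\qquad s^2=q,
\end{equation}
and a comparison of Taylor coefficients shows that $f_n$ depends on $a$ only
through $p$. The second observation is that for $a_1=a_2=r$ the integrand
contains the kernel
\begin{equation}\label{eq:K}
K_r(w)=\frac{1-r^2}{2}\,\frac{|1-w^2|^2}{|1-rw|^4}\qquad(w\in\T,\ 0<r<1),
\end{equation}
which is positive apart from two zeros, has mass one, and concentrates at $w=1$
as $r\to1$. This lowers $n$ by one and determines the constant. Throughout the
proof the parameters stay in the unit disc and no contour crosses a pole. There
is no smallness assumption on $p$ to be removed afterwards, and no integral
evaluation is quoted, not even the case $n=1$.

The ingredients have the following sources. The results of Section
\ref{sec:qde} are those of Rains \cite[Section 6]{R}; we prove them in full.
The Taylor expansion is a variant of an argument of van Diejen and Spiridonov
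(see \cite[Section 2]{S2}), who expand in powers of $p$ and use the regularity
of each coefficient at $a_m=0$. The recurrence for the constant is the one
obtained from residues along $a_1a_2=1$ in \cite[Section 5]{IN}. Letting one
variable concentrate at an endpoint is the classical way to fix the constant in
Selberg's integral \cite{Se,Ao}. Our contribution is to use \eqref{eq:p} and
\eqref{eq:K} so that these ideas work directly on the torus.

\par\medskip
Section \ref{sec:def} fixes the notation and proves holomorphy at the origin.
Equation \eqref{eq:shift} is derived in Section \ref{sec:qde} and solved in
Section \ref{sec:taylor}. The constant is computed in Section \ref{sec:const}.

\section{The $BC_n$ integral as a holomorphic function}\label{sec:def}

For $|p|,|q|<1$ put $(u;p)_\infty=\prod_{\mu\ge0}(1-p^\mu u)$,
$(u;p,q)_\infty=\prod_{\mu,\nu\ge0}(1-p^\mu q^\nu u)$, and
\[
\theta(u)=\theta(u;p)=(u;p)_\infty(p/u;p)_\infty,\qquad
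\Gamma(u)=\frac{(pq/u;p,q)_\infty}{(u;p,q)_\infty}.
\]
For $pq\ne0$, the function $\theta$ has simple zeros on $p^{\mathbb Z}$ and no
others. The function $\Gamma$ is holomorphic for $0<|u|<1$ and has no zeros for
$|pq|<|u|<1$. The products give at once
\begin{gather}
\theta(p/u)=\theta(u),\qquad \theta(pu)=\theta(1/u)=-u^{-1}\theta(u),
\label{eq:theta}\\
\Gamma(qu)=\theta(u)\Gamma(u),\qquad \Gamma(u)\Gamma(pq/u)=1,\qquad
\frac1{\Gamma(u^{\pm1})}=\theta(u;p)\,\theta(u^{-1};q).
\label{eq:gamma}
\end{gather}
Let $\varpi$ be the Haar probability measure on a torus. For
$a=(a_1,\ldots,a_6)$ and $z=(z_1,\ldots,z_n)$ we set
\begin{gather*}
\Psi_n(a;z)=
\prod_{i=1}^{n}\frac{\prod_{m=1}^{6}\Gamma(a_mz_i^{\pm1})}{\Gamma(z_i^{\pm2})}
\prod_{1\le j<k\le n}
\frac{\Gamma(tz_j^{\pm1}z_k^{\pm1})}{\Gamma(z_j^{\pm1}z_k^{\pm1})},\\
I_n(a)=\int_{\T^n}\Psi_n(a;z)\,\varpi(z),\qquad
J_n(a)=\prod_{i=1}^{n}\prod_{1\le j<k\le6}\Gamma(t^{i-1}a_ja_k),
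\end{gather*}
with $\Psi_0=I_0=J_0=1$. All three are symmetric in $a_1,\ldots,a_6$, and
$\Psi_n$ is invariant under permutations and inversions of the $z_i$.

We fix $n\ge1$ and $q,t$ with $0<|q|,|t|<1$. Until the end of Section
\ref{sec:taylor}, the nome $p$ is the function \eqref{eq:p} of $a$ on the domain
\[
U=\big\{\,a\in\C^6\ \big|\ |a_1|,\ldots,|a_6|<1,\
|t^{2n-2}a_1\cdots a_6|<|q|\,\big\}.
\]
The parameters of Theorem \ref{thm:main} are the points of $U$ with no zero
coordinate.

\begin{lem}\label{lem:hol}
The functions $I_n$ and $J_n$ are holomorphic on all of $U$, and $J_n$ has no
zeros there. Hence $f_n=I_n/J_n$ is a symmetric holomorphic function on $U$.
\end{lem}
\proof
Let $z\in\T^n$, and let $u$ be one of $a_mz_i^{\pm1}$, $t^{i-1}a_ja_k$ or, when
$n\ge2$, $tz_j^{\pm1}z_k^{\pm1}$. Both $u$ and
$v=pq/u=t^{2n-2}a_1\cdots a_6/u$ are nonconstant monomials in
$t,a_1,\ldots,a_6$ with nonnegative exponents, up to a factor of modulus one.
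So $|u|,|v|<1$ on $U$, and $\Gamma(u)=(v;p,q)_\infty/(u;p,q)_\infty$ is
holomorphic and nonzero on $U$. This settles $J_n$. By \eqref{eq:gamma}, the
other factors of $\Psi_n$ combine into theta functions, which are holomorphic
in $p$ for $|p|<1$. Thus $\Psi_n$ is continuous on $U\times\T^n$ and
holomorphic in $a$.
\qed

\section{A $q$-difference equation in the parameters}\label{sec:qde}

In this section $p\ne0$. Choose $s$ with $s^2=q$. Our aim is the following
statement.

\begin{prop}\label{prop:qde}
Equation \eqref{eq:shift} holds whenever $0<|a_m|<1$ for $m=1,\ldots,6$.
\end{prop}

For $x=(x_1,x_2,x_3)\in(\C^*)^3$ write $X=t^{n-1}x_1x_2x_3$ and
\begin{gather*}
F_n(x;z)=\prod_{i=1}^{n}
\frac{\theta(x_1z_i)\theta(x_2z_i)\theta(x_3z_i)\theta(X/z_i)}{\theta(z_i^2)}
\prod_{1\le j<k\le n}\frac{\theta(tz_jz_k)}{\theta(z_jz_k)},\\
C_n(x)=\prod_{i=1}^{n}\prod_{1\le j<k\le3}\theta(t^{i-1}x_jx_k).
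\end{gather*}

\begin{lem}[{\cite[Section 6]{R}}]\label{lem:sum}
For every $p$ with $0<|p|<1$, we have
\[
\sum_{\epsilon\in\{\pm1\}^n}
F_n(x;z_1^{\epsilon_1},\ldots,z_n^{\epsilon_n})=C_n(x).
\]
\end{lem}
\proof
Regard the sum $S$ as a function of $w=z_n$, with $x$ and
$z'=(z_1,\ldots,z_{n-1})$ generic. By \eqref{eq:theta}, the substitution
$w\mapsto pw$ multiplies $F_n$ by
\[
\frac{-1}{x_1x_2x_3w^3}\cdot\frac{-X}{pw}\cdot pw^4\cdot t^{1-n}=1,
\]
so $S(pw)=S(w)=S(1/w)$. The poles of $S$ are at most simple, and lie at points
with $w^2\in p^{\mathbb Z}$ or $w\in p^{\mathbb Z}z_j^{\pm1}$. If
$w_0^2\in p^{\mathbb Z}$, then $S(w)=S(w_0^2/w)$, which excludes a simple pole
at $w_0$. The symmetry of $S$ in $z_j$ and $z_n$ excludes a simple pole at
$w=z_j$, and hence on all of $p^{\mathbb Z}z_j^{\pm1}$. By Liouville's theorem
$S$ does not depend on $w$.

Now put $w=x_1$. The terms with $\epsilon_n=-1$ contain $\theta(1)=0$, and the
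others are given by
\[
F_n(x;z',x_1)=\theta(x_1x_2)\theta(x_1x_3)\theta(t^{n-1}x_2x_3)\,
F_{n-1}(tx_1,x_2,x_3;z').
\]
The same three theta functions make up $C_n(x)/C_{n-1}(tx_1,x_2,x_3)$. The
lemma follows by induction from $F_0=C_0=1$.
\qed

\medskip
\noindent{\em Proof of Proposition \ref{prop:qde}.}
Let $x=(a_1,a_2,a_3)$, $y=(a_4,a_5,a_6)$ and $Y=t^{n-1}y_1y_2y_3$. The points
$(x,sy)$ and $(y,sx)$ lie in $U$ and have the same nome $p=sXY$. By
\eqref{eq:gamma}, the product $H(x,y;z)=F_n(x;z)\Psi_n(x,sy;z)$ equals
\begin{equation}\label{eq:H}
\begin{split}
&\prod_{i=1}^{n}\bigg(\theta(X/z_i;p)\,\theta(z_i^{-2};q)
\prod_{m=1}^{3}\Gamma(qx_mz_i)\Gamma(x_m/z_i)\Gamma(sy_mz_i)\Gamma(sy_m/z_i)
\bigg)\\
&\quad\times\prod_{1\le j<k\le n}
\theta(z_j^{-1}z_k^{-1};q)\,\Gamma(qtz_jz_k)\,\Gamma(tz_j^{-1}z_k^{-1})\,
\frac{\Gamma(t(z_j/z_k)^{\pm1})}{\Gamma((z_j/z_k)^{\pm1})}.
\end{split}
\end{equation}
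Replace every $z_i$ by $1/(sz_i)$. Then $\theta(X/z_i)$ becomes
$\theta(sXz_i)=\theta(Y/z_i)$, and the four gamma functions in the first line
become the same four with $x$ and $y$ interchanged. The factor
$\theta(z_i^{-2};q)$ and the second line are unchanged. Hence
\begin{equation}\label{eq:Hsym}
H(x,y;s^{-1}z^{-1})=H(y,x;z).
\end{equation}

For $z\in\T^n$ and $1\le|\rho|\le|s|^{-1}$, every gamma function in the
numerator of $H(x,y;\rho z)$ has an argument of modulus less than $1$.
Therefore $\int_{\T^n}H(x,y;\rho z)\varpi(z)$ is holomorphic in $\rho$ near this
annulus. It depends only on $|\rho|$, so it is constant. Comparing $\rho=1$
with $\rho=s^{-1}$ and using \eqref{eq:Hsym}, we get
\[
\int_{\T^n}H(x,y;z)\,\varpi(z)=\int_{\T^n}H(y,x;z)\,\varpi(z).
\]
Sum each integrand over the $2^n$ inversions of the variables. By Lemma
\ref{lem:sum} the result is
\[
C_n(x)I_n(x,sy)=C_n(y)I_n(y,sx).
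\]
The function $J_n$ obeys the same relation, because
\[
C_n(x)J_n(x,sy)=\prod_{i=1}^{n}\bigg(
\prod_{1\le j<k\le3}\Gamma(qt^{i-1}x_jx_k)\Gamma(qt^{i-1}y_jy_k)
\prod_{j,k=1}^{3}\Gamma(st^{i-1}x_jy_k)\bigg)
\]
is symmetric in $x$ and $y$. This product is nonzero, as all its arguments have
modulus strictly between $|pq|$ and $1$. Dividing, we find
$f_n(x,sy)=f_n(y,sx)=f_n(sx,y)$.
\qed

\section{Taylor expansion}\label{sec:taylor}

\begin{thm}\label{thm:const}
On $U$ we have $I_n(a)=c_nJ_n(a)$, where $c_n$ depends only on $p$, $q$ and $t$.
\end{thm}
\proof
The domain $U$ is a union of polydiscs centred at $0$. By Lemma \ref{lem:hol},
the Taylor series
$f_n(a)=\sum_\lambda f_{n,\lambda}\,a_1^{\lambda_1}\cdots a_6^{\lambda_6}$
therefore converges on all of $U$. Equation \eqref{eq:shift} says that
\[
f_{n,\lambda}\,
\big(s^{\lambda_4+\lambda_5+\lambda_6}-s^{\lambda_1+\lambda_2+\lambda_3}\big)=0.
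\]
Suppose $f_{n,\lambda}\ne0$. Since $0<|s|<1$, the sum
$\lambda_1+\lambda_2+\lambda_3$ is half of $\lambda_1+\cdots+\lambda_6$. By the
symmetry of $f_n$, so is the sum of any three of the $\lambda_m$, and this
forces $\lambda_1=\cdots=\lambda_6$. Thus $f_n$ is a power series in
$a_1\cdots a_6$, that is, in $p$.
\qed

\section{Determination of the constant $c_n$}\label{sec:const}

We now fix $p$ as well. The hypotheses of Theorem \ref{thm:main} imply
$0<|pq|<|t|^{2n-2}$, so there is a number $b$ with $b^4t^{2n-2}=pq$ and
$|pq|<|b|<1$. Fix $r_0$ with $|b|^2<r_0<1$, and for $r_0\le r<1$ put
\[
b_r=b/\sqrt r,\qquad a(r)=(r,r,b_r,b_r,b_r,b_r),\qquad a'=(t,t,b,b,b,b).
\]
Then $a(r)$ satisfies the hypotheses of Theorem \ref{thm:main} in dimension
$n$. If $n\ge2$, then $a'$ satisfies them in dimension $n-1$, with the same
$p,q,t$. The function $\gamma(u)=(1-u)\Gamma(u)$ is continuous on $0<|u|\le1$
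and has no zeros on $\T$, and
\[
\gamma(1)=\kappa,\qquad\text{where}\quad
\kappa=\frac1{(p;p)_\infty(q;q)_\infty}.
\]
We compare the two sides of $I_n(a(r))=c_nJ_n(a(r))$ as $r\to1$.

\begin{lem}\label{lem:J}
With $\Gamma(t)/\Gamma(t^n)$ read as $1$ for $n=1$, we have
\[
\lim_{r\to1}(1-r^2)J_n(a(r))
=\kappa\,\Gamma(b)^8\,\frac{\Gamma(t)}{\Gamma(t^n)}\,J_{n-1}(a').
\]
\end{lem}
\proof
By the definition of $J_n$, the limit and $J_{n-1}(a')$ are respectively
\[
\kappa\prod_{i=1}^{n-1}\Gamma(t^i)\prod_{i=0}^{n-1}\Gamma(t^ib)^8\Gamma(t^ib^2)^6
\qquad\text{and}\qquad
\prod_{i=1}^{n-1}\Gamma(t^{i+1})\Gamma(t^ib)^8\Gamma(t^{i-1}b^2)^6 .
\]
Since $(t^{n-1}b^2)^2=pq$, \eqref{eq:gamma} gives $\Gamma(t^{n-1}b^2)^2=1$. For
$n\ge2$ we have $|pq|<|t^n|<|t|<1$, so $\Gamma(t)$ and $\Gamma(t^n)$ are finite
and nonzero.
\qed

\begin{lem}\label{lem:I}
We have
\[
\lim_{r\to1}(1-r^2)I_n(a(r))=2n\,\kappa^2\,\Gamma(b)^8\,I_{n-1}(a').
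\]
\end{lem}
\proof
Parseval's formula, applied to
$(w-w^{-1})/|1-rw|^2=\sum_{k\ge1}r^{k-1}(w^k-w^{-k})$, shows that the kernel
\eqref{eq:K} has integral $1$ over $\T$. It is nonnegative, and as $r\to1$ it
tends to $0$ uniformly outside any neighbourhood of $w=1$. So it is an
approximate identity at $w=1$.

Write $z=(z',w)$ with $w=z_n$. Then
$(1-r^2)\Psi_n(a(r);z)=2K_r(w)G_r(z',w)$, where
\[
G_r(z',w)=\frac{\gamma(rw^{\pm1})^2\,\Gamma(b_rw^{\pm1})^4}{\gamma(w^{\pm2})}\,
\Psi_{n-1}(a(r);z')
\prod_{j=1}^{n-1}
\frac{\Gamma(tz_j^{\pm1}w^{\pm1})}{\Gamma(z_j^{\pm1}w^{\pm1})}.
\]
By symmetry we may restrict to the region where $w$ is the coordinate nearest
to $1$, and multiply by $n$. With
$D(w)=\{z'\in\T^{n-1}\mid |1-z_j|>|1-w|\ \text{for all } j<n\}$, this gives
\begin{equation}\label{eq:Kg}
(1-r^2)I_n(a(r))=2n\int_{\T}K_r(w)g_r(w)\,\varpi(w),\qquad
g_r(w)=\int_{D(w)}G_r(z',w)\,\varpi(z').
\end{equation}
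(For $n=1$ there is no $z'$, and $g_r=G_r$.)

Substituting $\Gamma(u)=\gamma(u)/(1-u)$ in $\Gamma(rz_j^{\pm1})^2$ and
$\Gamma(z_j^{\pm1}w^{\pm1})$, we see that
\[
|G_r(z',w)|\le M\prod_{j=1}^{n-1}\frac{|1-z_jw|^2\,|1-z_j/w|^2}{|1-rz_j|^4}
\]
with $M$ independent of $r\in[r_0,1)$ and $z\in\T^n$. For $z'\in D(w)$ and
either sign,
\[
|1-z_jw^{\pm1}|\le|1-z_j|+|1-w|\le2|1-z_j|
\le2\big(|1-rz_j|+1-r\big)\le4|1-rz_j|.
\]
Hence $G_r$ is uniformly bounded on the region of integration, and so is $g_r$.

Now let $(r,w)\to(1,1)$, with $z'$ fixed and all $z_j\ne1$. Eventually
$z'\in D(w)$. Moreover
\[
\frac{\Gamma(rz_j^{\pm1})^2}{\Gamma(z_j^{\pm1}w^{\pm1})}\to1,\qquad
\Gamma(tz_j^{\pm1}w^{\pm1})\to\Gamma(tz_j^{\pm1})^2,
\]
so $G_r(z',w)\to\kappa^2\Gamma(b)^8\,\Psi_{n-1}(a';z')$. By bounded
convergence, $g_r(w)\to\kappa^2\Gamma(b)^8I_{n-1}(a')$ as $(r,w)\to(1,1)$.
Since $K_r$ is an approximate identity, the lemma follows from \eqref{eq:Kg}.
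\qed

\medskip
\noindent{\em Proof of Theorem \ref{thm:main}.}
Put $c_0=1$. Theorem \ref{thm:const} gives $I_n(a(r))=c_nJ_n(a(r))$ and
$I_{n-1}(a')=c_{n-1}J_{n-1}(a')$. Both $\Gamma(b)$ and, by Lemma
\ref{lem:hol}, $J_{n-1}(a')$ are nonzero. Lemmas \ref{lem:J} and \ref{lem:I}
therefore yield
\[
c_n=2n\,\kappa\,\frac{\Gamma(t^n)}{\Gamma(t)}\,c_{n-1}.
\]
The condition $|pq|<|t|^{2n-2}$ persists when $n$ is lowered, so by induction
\[
c_n=\frac{2^nn!}{(p;p)_\infty^n(q;q)_\infty^n}
\prod_{i=1}^{n}\frac{\Gamma(t^i)}{\Gamma(t)}.
\]
Together with Theorem \ref{thm:const}, this is \eqref{eq:main}.
\qed

\begin{rem}\rm
The right-hand side of \eqref{eq:main} is meromorphic in the parameters, so the
meromorphic continuation of the integral comes out as a consequence. Also, both
sides are continuous on $U$, and at $a_6=0$ the formula is Gustafson's integral
\cite{Gu}.
\end{rem}

{\small
\begin{thebibliography}{99}

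\bibitem{An}
G.~W.~Anderson, A short proof of Selberg's generalized beta formula,
Forum Math. \textbf{3} (1991), 415--417.

\bibitem{Ao}
K.~Aomoto, Jacobi polynomials associated with Selberg integrals,
SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem{vDS1}
J.~F.~van Diejen and V.~P.~Spiridonov, An elliptic Macdonald--Morris conjecture
and multiple modular hypergeometric sums,
Math. Res. Lett. \textbf{7} (2000), 729--746.

\bibitem{vDS2}
J.~F.~van Diejen and V.~P.~Spiridonov, Elliptic Selberg integrals,
Internat. Math. Res. Notices (2001), no.~20, 1083--1110.

\bibitem{Gu}
R.~A.~Gustafson, Some $q$-beta integrals on $SU(n)$ and $Sp(n)$ that generalize
the Askey--Wilson and Nasrallah--Rahman integrals,
SIAM J. Math. Anal. \textbf{25} (1994), 441--449.

\bibitem{IN}
M.~Ito and M.~Noumi, Evaluation of the $BC_n$ elliptic Selberg integral via the
fundamental invariants, Proc. Amer. Math. Soc. \textbf{145} (2017), 689--703.

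\bibitem{R}
E.~M.~Rains, Transformations of elliptic hypergeometric integrals,
Ann. of Math. (2) \textbf{171} (2010), 169--243.

\bibitem{RS}
E.~M.~Rains and V.~P.~Spiridonov, Determinants of elliptic hypergeometric
integrals, arXiv:0712.4253.

\bibitem{RW}
H.~Rosengren and S.~O.~Warnaar, Elliptic hypergeometric functions associated
with root systems, arXiv:1704.08406.

\bibitem{Se}
A.~Selberg, Bemerkninger om et multipelt integral,
Norsk Mat. Tidsskr. \textbf{26} (1944), 71--78.

\bibitem{S1}
V.~P.~Spiridonov, On the elliptic beta function,
Russian Math. Surveys \textbf{56} (2001), 185--186.

\bibitem{S2}
V.~P.~Spiridonov, Short proofs of the elliptic beta integrals,
Ramanujan J. \textbf{13} (2007), 265--283.

\end{thebibliography}
}
\end{document}
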